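# Bounding the $W^\pm+4\gamma$ signal of a light charged Higgs boson with existing LHC data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit $pp\to H^\pm h\to W^{\pm(*)}+4\gamma$ in the Type-I 2-Higgs Doublet Model (2HDM) with a light, nearly fermiophobic $h$. Cross sections from $100$ fb to several pb have been reported as allowed. We show that two inclusive ATLAS searches, taken together, restrict them severely. An event with an accepted $h\to\gamma\gamma$ pair either enters the diphoton peak or contains a third photon. This gives a bound linear in $B={\rm BR}(h\to\gamma\gamma)$, however the $H^\pm$ decays. We evaluate it with a closed-form lower bound on the acceptance, a spectrum normalised to Standard Model $WH$ production, and stated efficiency assumptions. For $30\le m_h\le70$ GeV we find $B<0.23$ if $m_{H^\pm}\le135$ GeV, or if both $m_{H^\pm}$ and $m_A$ are below 155 GeV. Twelve published benchmark points are excluded, including all five of the original proposal. At their masses the allowed $W^\pm+4\gamma$ cross section is at most 3–14 fb, between 5 and 450 times below the published values.

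## I. Introduction

A charged Higgs boson lighter than the top quark can escape the usual searches if it decays to a $W^\pm$ and a lighter scalar $h$. In the Type-I 2HDM (2HDM-I), the fermionic couplings of $h$ can vanish, so that $h\to\gamma\gamma$ dominates. Drell–Yan production of $H^\pm h$ then yields four photons, as pointed out by Akeroyd and collaborators [1].

Arhrib, Benbrik, Enberg, Klemm, Moretti and Munir [2] scanned the region near this fermiophobic limit. They proposed five benchmark points (BPs) with $\sigma(W^\pm+4\gamma)$ between 39 and 2740 fb at 13 TeV. Wang et al. [3] updated the constraints, gave fourteen allowed BPs, and found at detector level that 300 fb$^{-1}$ would suffice for discovery. Related benchmarks and final states were studied in Refs. [4–6].

Three kinds of multiphoton constraint have been applied to this scenario.

- CDF excluded an exactly fermiophobic $h$ inside a contour reaching $m_h=100$ GeV and $m_{H^\pm}=170$ GeV [7]. Its signal scales as $B^2$, and the limit was not extended away from exact fermiophobia.
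- Searches for the four-photon decay of the 125 GeV boson [8, 9] are powerful for $m_h<62.5$ GeV. They depend on the $Hhh$ coupling, which can be tuned to zero.
- Delgado et al. [10] proposed using inclusive diphoton searches to constrain $H^\pm h$ production. They used 8 TeV searches that start at 65 GeV, and Ref. [2] found its region unaffected.

Recasts for heavier scalar pairs can be found in Ref. [11].

We build on the idea of Ref. [10]. A diphoton search selects the two hardest photons, and in a four-photon event these often have different parents. The search therefore weakens just where the $W^\pm+4\gamma$ signal is largest. Our observation is that every event lost in this way falls in the kinematic region of the inclusive three-photon search. The two limits can then be added, with no need to model the cascade.

The combination inequality and the acceptance bound are proved below. The numerical limits also rest on four inputs listed in Sect. IV. No event simulation is used.

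Sect. II gives the relevant couplings. Sect. III derives the production spectrum and the accepted rate. Sect. IV obtains the limits, and Sect. V concludes. The acceptance bound is proved in the Appendix.

## II. Couplings of the 2HDM

The CP-conserving 2HDM contains two scalars $h$ and $H$, a pseudoscalar $A$ and a charged pair $H^\pm$. We identify $H$ with the 125 GeV state, so that $c\equiv\cos(\beta-\alpha)$ is close to one. Up to phases, the vertices we need are

$$
W^\pm H^\mp h:\ \frac{g\,c}{2}\,(p_h-p_{H^\pm})^\mu,\qquad
ZAh:\ \frac{g\,c}{2\cos\theta_W}\,(p_h-p_A)^\mu . \tag{1}
$$

In the 2HDM-I the Yukawa couplings of $h$ scale as $\cos\alpha/\sin\beta$. As $\cos\alpha\to0$, $B$ can rise to nearly one. We treat $B$ as a free parameter, so that $\tan\beta$ and $m_{12}^2$ do not enter separately. The signal of interest obeys

$$
\sigma(W^\pm+4\gamma)=\sigma(H^\pm h)\,{\rm BR}(H^\pm\to W^{\pm(*)}h)\,B^2\le\sigma(H^\pm h)\,B^2 . \tag{2}
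$$

## III. Production via $pp\to H^\pm h,\ Ah$ and decay through $h\to\gamma\gamma$

We call the $h$ produced at a vertex (1) the primary $h$, and the accompanying $H^\pm$ or $A$ its partner. Their masses are $m$ and $M$. At leading order they have a common transverse momentum $p$. We define

$$
m_T=\sqrt{p^2+m^2},\qquad M_T=\sqrt{p^2+M^2},\qquad \bar E=\tfrac12(m_T+M_T).
$$

The rapidity of the primary $h$ is $y$, and the rapidity difference of the pair is $\Delta$.

### A. The spectrum of the primary $h$

Let $k_{1,2}$ be the quark momenta and $Q^2=(k_1+k_2)^2$. The symmetric part of the quark tensor is $L^{\mu\nu}=k_1^\mu k_2^\nu+k_2^\mu k_1^\nu-g^{\mu\nu}Q^2/2$. It is conserved, has trace $-Q^2$, and satisfies $L^{\mu\nu}P_\mu P_\nu=Q^2p^2/2$ for either outgoing momentum $P$.

Contracting it with the first vertex in Eq. (1) gives $\frac12g^2Q^2c^2p^2$. For Standard Model (SM) $WH$ production, the vertex $g\,m_Wg^{\mu\nu}$ and the polarisation sum give $\frac12g^2Q^2(p^2+2m_W^2)$. Hence

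$$
\frac{d\sigma}{dp^2\,dy\,d\Delta}=\Phi\times
\begin{cases}c^2p^2 & (H^\pm h),\\ p^2+2m_W^2 & (WH).\end{cases} \tag{3}
$$

The function $\Phi$ contains the parton densities and the $W$ propagator. It depends only on the mass $Q$ and rapidity of the pair, and is the same for both processes. We can therefore read it off published $WH$ predictions.

We approximate $\Phi$ in the central region by a rapidity-independent power, $\Phi\propto Q^{-7.5}$. Since

$$
Q^2=4\bar E^2+4m_TM_T\sinh^2(\Delta/2)\le4\bar E^2\cosh^2(\Delta/2),
$$

the integral over $\Delta$ is at least a fixed constant times $\bar E^{-7.5}$. We thus use, for $|y|<2.5$ at 13 TeV and summed over charges,

$$
\frac{d\sigma(H^\pm h)}{d\ln p\;dy}=\sigma_0\,c^2\left(\frac{p}{\bar E}\right)^4\left(\frac{100\ {\rm GeV}}{\bar E}\right)^{3.5},\qquad \sigma_0=800\ {\rm fb}. \tag{4}
$$

The $WH$ spectrum follows from $c^2p^4\to p^2(p^2+2m_W^2)$. For $WH$, the bound on the $\Delta$ integral is saturated to within 2.5%. Table I compares this spectrum with the full predictions, which include QCD and electroweak corrections. It lies 4–15% below them in all three ranges.

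| $WH$, $\lvert y_H\rvert<2.5$ | From Eq. (4) | SM prediction |
|---|---|---|
| all $p$ | 1160 | 1210 |
| $150<p<250$ GeV | 108 | 127 |
| $p>250$ GeV | 35 | 37 |

*Table I. Cross sections in fb. The first SM entry is the inclusive 1.37 pb [12] times the central fraction 0.88 [13]. The others are the predictions 24.0 and 7.1 fb in Ref. [14], divided by ${\rm BR}(H\to b\bar b)\,{\rm BR}(W\to\ell\nu)=0.582\times0.326$.*

For the lightest spectra we extrapolate Eq. (4) from the $WH$ threshold down to $Q\approx150$ GeV. The approach to the $W$ pole raises the true rate there.

The same argument relates $Ah$ to $q\bar q\to ZH$. The SM ratio $\sigma(q\bar q\to ZH)/\sigma(WH)$ is $0.76/1.37=0.55$ [12], although the larger $Z$ mass reduces the kinematic integral by 6%. We therefore take the $Ah$ spectrum to be 0.55 times Eq. (4), with $M=m_A$.

We also need the rate at 8 TeV. Up to scaling violation and $m_W^2/Q^2$ terms, $Q^6\Phi$ depends on $Q$ only through $Q/\sqrt s$. Our power law then implies a ratio $(8/13)^{1.5}=0.48$ between the two energies. The inclusive $WH$ ratio is $0.70/1.37=0.51$ [12]. We adopt $\kappa=0.45$.

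### B. The accepted diphoton rate

We call an event *tagged* if the primary $h$ decays to two photons with

$$
p_T^\gamma>t=22\ {\rm GeV},\quad |\eta|<2.37,\quad |\eta|\notin(1.37,1.52),\quad p>50\ {\rm GeV},\quad \Delta R>0.4 . \tag{5}
$$

The first four cuts are those of the ATLAS boosted diphoton search [15]. We add the last so that neither photon enters the isolation cone of the other.

For $m\le70$ GeV and $50\ {\rm GeV}\le p\le4.8\,m$, the Appendix proves that the probability of passing Eq. (5), integrated over $y$, is at least

$$
G(p,m)=4.14\left(1-\frac{2t}{q}\right)-\frac2\pi\arctan\!\left(\frac mp\right)\ln\!\left(\frac qt-1\right),\qquad q=\sqrt{p\,m_T}. \tag{6}
$$

We include a particle-level isolation efficiency $\epsilon=0.8$. The tagged cross section is then at least $B\Sigma$, where

$$
\Sigma=c^2\left[S(m_h,m_{H^\pm})+0.55\,S(m_h,m_A)\right], \tag{7}
$$

$$
S(m,M)=\epsilon\,\sigma_0\int_{50\,{\rm GeV}}^{4.8m}\frac{dp}{p}\left(\frac p{\bar E}\right)^4\left(\frac{100\ {\rm GeV}}{\bar E}\right)^{3.5}G(p,m). \tag{8}
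$$

The integrand is smooth, and a five-point Simpson rule in $\ln p$ suffices. For example, take $(m,M)=(63.3,148)$ GeV:

| $p$ [GeV] | 50 | 78.5 | 123.3 | 193.5 | 303.8 |
|---|---|---|---|---|---|
| $G$ | 0.907 | 1.612 | 2.264 | 2.803 | 3.212 |
| integrand | 0.0159 | 0.0675 | 0.1189 | 0.0940 | 0.0404 |

With step 0.451 the integral is 0.141, so $S=90$ fb. Halving the step changes this by 0.4%. All values of $S$ below were obtained by hand with this rule, or by interpolating between such values, to about 2%.

Table II shows the mass dependence. $S$ decreases with $M$ because its integrand does. As a function of $m$, the tabulated values have one broad maximum.

| $m$ [GeV] | $M=80$ GeV | 110 GeV | 140 GeV | 170 GeV |
|---|---|---|---|---|
| 20 | 295 | 118 | 50 | 22 |
| 30 | 405 | 192 | 94 | 48 |
| 40 | 402 | 207 | 111 | 62 |
| 50 | 364 | 198 | 112 | 66 |
| 60 | 318 | 180 | 106 | 65 |
| 70 | 273 | 160 | 97 | 61 |

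*Table II. $S(m,M)$ in fb.*

## IV. Exclusion by existing data

We use two ATLAS results, both at 95% confidence level (CL).

The boosted diphoton search [15] covers masses of 10–70 GeV with 138 fb$^{-1}$ at 13 TeV. It uses the two hardest photons in its acceptance. Its limits on the fiducial cross section of a narrow resonance range from 4 to 17 fb. We take the weakest value, $L_2=17$ fb, at every mass.

The three-photon search [16] uses 20.3 fb$^{-1}$ at 8 TeV. It requires at least three photons with $p_T>22,\,22,\,17$ GeV in the $\eta$ range of Eq. (5). It allows at most 240 signal events.

Our numerical limits assume the following.

1. The spectra are at least as large as those of Sect. III A, with the factor $\kappa=0.45$ at 8 TeV.
2. The photons required by either search are isolated at particle level with probability at least $\epsilon=0.8$. The fiducial diphoton limit applies to such isolated, well-separated pairs.
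3. A fiducial three-photon event is selected with probability at least $\epsilon_3=0.5$.
4. The $h$ decays promptly. The decay chain of the partner contains at most one $h$, and other sources of hard photons are negligible.

The product $\epsilon\,\epsilon_3=0.4$ corresponds to 0.74 per photon. For comparison, ATLAS measures isolation efficiencies of 0.91–0.94 per photon [16], and quotes identification efficiencies rising from 0.7 at 22 GeV to 0.9 above 50 GeV [15]. The last assumption covers $H^\pm\to Wh$, $A\to Zh$, chains through $A$ or $H^\pm$, and all fermionic decays.

Expressed as a tagged cross section at 13 TeV, the three-photon limit is

$$
L_3=\frac{240}{20.3\ {\rm fb}^{-1}\times\kappa\,\epsilon_3}\simeq53\ {\rm fb}. \tag{9}
$$

**Main result.** For any branching ratios of $H^\pm$ and $A$, a point compatible with both searches satisfies

$$
B\,\Sigma\le L_2+L_3,\qquad B(1-B)\,\Sigma\le L_2 . \tag{10}
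$$

If moreover $\Sigma>\Sigma_*\equiv(L_2+L_3)^2/L_3\simeq92.5$ fb, then

$$
B\le B_{\max}=\frac12\left(1-\sqrt{1-\frac{4L_2}{\Sigma}}\right). \tag{11}
$$

*Proof.* Consider a sample of tagged events with cross section $B\Sigma$. Let $f$ be the fraction that contain a further photon passing the $p_T$ and $\eta$ cuts of Eq. (5).

In events without such a photon, the primary pair is the leading pair, so the event enters the peak at $m_h$. This gives $(1-f)B\Sigma\le L_2$.

Events with such a photon contain three photons above 22 GeV in the acceptance. The same configurations occur at 8 TeV with relative weight $\kappa$. This gives $fB\Sigma\le L_3$.

Adding the two inequalities eliminates $f$ and gives the first part of Eq. (10). A further photon requires a second, independent $h\to\gamma\gamma$ decay, so $f\le B$. This gives the second part.

Now let $\Sigma>\Sigma_*$ and set $b=(L_2+L_3)/\Sigma$. Then $b<L_3/(L_2+L_3)$, and so

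$$
b(1-b)\Sigma=(L_2+L_3)(1-b)>L_2 .
$$

Thus $b$ lies strictly between the two roots $B_{\max}$ and $1-B_{\max}$ of $B(1-B)\Sigma=L_2$. The second part of Eq. (10) excludes the interval between these roots. The first part excludes $B>b$. Only $B\le B_{\max}$ remains. $\square$

A point violating Eq. (11) therefore violates at least one of the two 95% CL limits.

We first apply this to regions of masses, taking $c^2\ge0.95$ and $30\le m_h\le70$ GeV. By Table II, $S$ is smallest at the ends of this interval. There, with masses in GeV,

$$
S(30,135)=106\ {\rm fb},\quad S(70,135)=105\ {\rm fb},\quad S(30,155)=67\ {\rm fb},\quad S(70,155)=77\ {\rm fb}.
$$

These values give $\Sigma\ge98$ fb in both of the following cases:

$$
\boxed{\;B<0.23\quad\text{if } m_{H^\pm}\le135\ {\rm GeV}\ \text{(any } m_A),\quad\text{or if } m_{H^\pm},\,m_A\le155\ {\rm GeV}.\;} \tag{12}
$$

By Eq. (2), at most 5% of $H^\pm h$ events can end in $W^\pm+4\gamma$ in these regions. In Ref. [2] this fraction approached 100%.

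To convert $B_{\max}$ into a cross section we need $\sigma(H^\pm h)$. Put $r=(M-m)^2/(M+m)^2$ and $u=(M+m)^2/(4\bar E^2)$, so that $p^2=\bar E^2(1-u)(1-ru)$. Integrating Eq. (4) by parts at $c^2=1$ gives

$$
\frac{d\sigma}{dy}=\frac{15}{16}\,\sigma_0\left(\frac{200\ {\rm GeV}}{m+M}\right)^{3.5}\int_0^1u^{3/4}(1-u)^2(1-ru)^2\,du
=83\ {\rm fb}\left(\frac{200\ {\rm GeV}}{m+M}\right)^{3.5}\left(1-0.737r+0.176r^2\right). \tag{13}
$$

For $WH$, the inclusive cross section is 5.9 times the corresponding plateau height. We multiply Eq. (13) by 8, to allow for the wider rapidity range and the propagator enhancement of lighter pairs. This estimate is deliberately high, which weakens the resulting limit $\sigma_{\max}=8\,(d\sigma/dy)\,B_{\max}^2$. The bound on $B$ does not depend on it.

Table III lists every BP of Refs. [2, 3] with $m_h\le70$ GeV.

| Point | $m_h$ | $m_{H^\pm}$ | $m_A$ | $c^2$ | $S_{H^\pm}$ | $S_A$ | $\Sigma$ | $B_{\max}$ | published $\sigma$ | $\sigma_{\max}$ |
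|---|---|---|---|---|---|---|---|---|---|---|
| BP1 [2] | 24.2 | 152.2 | 111.1 | 0.998 | 53 | 154 | 138 | 0.144 | 359 | 14 |
| BP2 [2] | 28.3 | 83.7 | 109.1 | 0.998 | 361 | 189 | 464 | 0.038 | 2740 | 6.1 |
| BP3 [2] | 44.5 | 123.1 | 119.9 | 0.992 | 157 | 167 | 247 | 0.074 | 285 | 5.8 |
| BP4 [2] | 56.9 | 97.0 | 120.3 | 0.970 | 238 | 154 | 313 | 0.058 | 39 | 5.2 |
| BP5 [2] | 63.3 | 148.0 | 129.2 | 0.998 | 90 | 124 | 158 | 0.123 | 141 | 7.3 |
| BP1 [3] | 25.6 | 111.1 | 72.4 | 0.995 | 164 | 465 | 418 | 0.043 | 101 | 3.4 |
| BP2 [3] | 35.1 | 151.4 | 111.2 | 0.994 | 83 | 199 | 191 | 0.099 | 168 | 6.1 |
| BP3 [3] | 45.3 | 128.0 | 162.1 | 0.982 | 142 | 75 | 180 | 0.106 | 10.8 | 10.3 |
| BP4 [3] | 53.6 | 91.5 | 126.1 | 0.984 | 276 | 142 | 348 | 0.052 | 27 | 5.2 |
| BP5 [3] | 63.1 | 105.0 | 85.6 | 0.997 | 190 | 273 | 340 | 0.053 | 179 | 3.3 |
| BP6 [3] | 65.4 | 142.2 | 111.4 | 0.992 | 98 | 165 | 187 | 0.101 | 174 | 5.4 |
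| BP7 [3] | 67.8 | 114.1 | 79.8 | 0.988 | 153 | 283 | 305 | 0.059 | 178 | 3.1 |
| BP8 [3] | 69.6 | 97.4 | 195.7 | 0.988 | 200 | 42 | 221 | 0.084 | 196 | 8.6 |
| BP11 [3] | 69.0 | 155.4 | 200.8 | 0.987 | 77 | 40 | 97 | 0.226 | 62 | 20 |

*Table III. Masses are in GeV and cross sections in fb. Here $S_{H^\pm}=S(m_h,m_{H^\pm})$ and $S_A=S(m_h,m_A)$. The last two columns refer to $\sigma(W^\pm+4\gamma)$ at 13 TeV, before cuts and without the leptonic branching ratio of the $W^\pm$.*

All fourteen published cross sections exceed the limit. BP3 and BP11 of Ref. [3] lie within about 5% of $\sigma_{\max}$ and $\Sigma_*$, respectively, so we do not count them as securely excluded.

The other twelve exceed $\sigma_{\max}$ by factors of 5 to 450. They remain excluded if $\Sigma$ is lowered by a further 30%. They also remain excluded if instead $\kappa\epsilon_3$ is lowered from 0.225 to 0.12, because the proof only needs $L_2+L_3<(1-B_{\max})\Sigma$.

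We have omitted several positive contributions. These are the diphoton peak from the second $h$, $H^+H^-$ and $H^\pm A$ production, top decays to $H^\pm$, and single-$h$ production. Including them, or using the mass-dependent diphoton limit, would strengthen the bounds.

## V. Conclusions

The diphoton and three-photon searches complement each other: an accepted $h\to\gamma\gamma$ pair that is lost to the first because of an extra photon falls within the cuts of the second. Together they bound ${\rm BR}(h\to\gamma\gamma)$ in terms of three masses and $\cos(\beta-\alpha)$. The bound does not require exact fermiophobia and cannot be evaded by tuning the $Hhh$ coupling.

With the stated inputs, it excludes the five BPs of Ref. [2] and seven of those in Ref. [3]. At their masses, $B$ must be below 4–15% and $\sigma(W^\pm+4\gamma)$ below 3–14 fb. Dominant diphoton decays are excluded throughout the regions of Eq. (12).

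We have not closed the whole scan of Ref. [2]. Eq. (11) does not apply when $\Sigma<\Sigma_*$, which happens for very light $h$ or when both $H^\pm$ and $A$ are heavy. We have also not treated $m_h>70$ GeV, where the diphoton limits are weaker [17] and the remaining five BPs of Ref. [3] lie. These regions remain targets for a dedicated four-photon search.

## Appendix: Acceptance bound

We prove Eq. (6) for $m\le70$ GeV and $50\ {\rm GeV}\le p\le4.8\,m$.

Boost along the beam to the frame where $y=0$, and take the momentum of $h$ along the first axis. The scalar decays isotropically, so the photon momenta are

$$
\mathbf k_\pm=\tfrac12\left(p\pm m_Tx,\ \pm m\sqrt{1-x^2}\cos\chi,\ \pm m\sqrt{1-x^2}\sin\chi\right),
$$

with $x\in[-1,1]$ and $\chi$ uniform and independent. The third component is along the beam. Let $\langle\cdot\rangle$ denote the average over $\chi$, and set

$$
w=|\sin\chi|,\qquad R^2=p^2+m^2w^2,\qquad x_c=q^2/R^2,\qquad \bar x=x_c-2t/R .
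$$

**Transverse momentum.** Completing the square gives

$$
4k_{T\pm}^2=R^2(x_c\pm x)^2+\frac{m^4w^2(1-w^2)}{R^2}. \tag{A1}
$$

Both photons therefore have $k_T>t$ whenever $|x|<\bar x$. We keep only this region.

We have $0<\bar x\le1$. Indeed, $R\le m_T$ implies $Rx_c\ge p>2t$. Also $m_T-p<37\ {\rm GeV}<2t$ and $R\ge p$ imply $R^2+2tR\ge p\,m_T$.

The elementary integral $\langle R^{-2}\rangle=1/(p\,m_T)=q^{-2}$ gives $\langle x_c\rangle=1$. By the Cauchy–Schwarz inequality it also gives $\langle R^{-1}\rangle\le1/q$. The probability of the retained region is thus

$$
\langle\bar x\rangle\ge1-2t/q . \tag{A2}
$$

**Pseudorapidity.** In this frame the photon pseudorapidities $\eta_\pm$ have opposite signs, so their separation is $\delta=|\eta_+|+|\eta_-|$. In the laboratory they are $y+\eta_\pm$.

Both lie in $(-2.37,2.37)$ for a set of $y$ of length at least $4.74-\delta$. This set is contained in $|y|<2.37$, where Eq. (4) applies. Two cracks of width 0.15 for each photon remove at most 0.60. The accepted length in $y$ is therefore at least $4.14-\delta$.

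By Eq. (A1),

$$
|\eta_\pm|\le\sinh|\eta_\pm|=\frac{|k_{z\pm}|}{k_{T\pm}}\le\frac{mw}{R\,(x_c\pm x)} .
$$

Integrating over the retained region gives

$$
\int_{-\bar x}^{\bar x}\frac{dx}{2}\,\delta\le\frac{mw}{R}\ln\frac{x_c+\bar x}{x_c-\bar x}=\frac{mw}{R}\ln\!\left(\frac{q^2}{tR}-1\right).
$$

The first factor increases with $w$ and the second decreases. By Chebyshev's integral inequality, the average of their product is at most the product of their averages. These are

$$
\left\langle\frac{mw}{R}\right\rangle=\frac2\pi\arctan\frac mp,\qquad
\left\langle\ln\!\left(\frac{q^2}{tR}-1\right)\right\rangle\le\ln\!\left(\frac qt-1\right). \tag{A3}
$$

The second estimate uses Jensen's inequality and $\langle R^{-1}\rangle\le1/q$. Multiplying Eq. (A2) by 4.14 and subtracting the product of the two terms in Eq. (A3) gives $G(p,m)$.

**Separation.** It remains to check that $\Delta R>0.4$ holds automatically. If $\phi$ is the azimuthal separation, then

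$$
m^2=4k_{T+}k_{T-}\left[\sinh^2\frac\delta2+\sin^2\frac\phi2\right]\le m_T^2\sinh^2\frac{\Delta R}{2}.
$$

Here we used $k_{T+}+k_{T-}\le m_T$ and $\sinh^2a+\sin^2b\le\sinh^2\sqrt{a^2+b^2}$. The latter holds because $\sin^2b\le\sinh^2b$, and $\sinh^2\sqrt z$ is convex in $z$ and vanishes at zero.

For $p\le4.8\,m$ we have $m/m_T\ge0.2039>\sinh0.2$. Hence $\Delta R>0.4$. $\square$
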